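# Total variation ergodicity of Lévy-driven Hamiltonian systems under sharp conditions on the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Wang obtained exponential ergodicity of Lévy-driven Hamiltonian systems in a Wasserstein-type distance, assuming that the Lévy measure overlaps its small translates. We prove exponential ergodicity in weighted total variation without this assumption. For a locally Lipschitz force with a Lyapunov function, it suffices that the noise has full support. For confining Langevin dynamics, it suffices that the jumps span $\mathbb R^d$, and this condition is optimal. Finite, atomic and one-sided Lévy measures are allowed. For one-sided noise we show that quadratic growth of the force in the velocity is the critical growth. Above it, uniqueness of the invariant measure can fail, even under the hypotheses stated by Bao and Wang.

## 1. Introduction

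### 1.1 Setting

Let $a\ge0$ and $b>0$. Consider the process $Z=(X,V)$ in $\mathbb R^{2d}$ given by
$$
dX_t=(aX_t+bV_t)\,dt,\qquad dV_t=U(X_t,V_t)\,dt+dL_t. \tag{1}
$$
Here $L$ is a pure jump Lévy process with Lévy measure $\nu$, compensated on $\{|u|\le1\}$. The support of $\nu$ is taken in $\mathbb R^d\setminus\{0\}$. Write $P_t$ for the transition kernel and $\mathscr L$ for the generator of $Z$, and put
$$F(x,v)=(ax+bv,\,U(x,v)),\qquad \iota u=(0,u).$$

We use two assumptions from [1].

**(A0)** $U$ is locally Lipschitz.

**(A1)** There are $c_0,C_0>0$ and a $C^{1,2}$ function $W\ge1$, tending to infinity at infinity, such that $\mathscr LW\le-c_0W+C_0$.

By Itô's formula and localization, $Z$ does not explode and
$$P_tW\le e^{-c_0t}W+C_0/c_0. \tag{2}$$
Put $\|\mu\|_W=\int W\,d|\mu|$. We study the following property.

**(Erg)** There is a unique invariant probability measure $\pi$, and for some $C,\lambda>0$,
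$$\|P_t(\xi,\cdot)-\pi\|_W\le C\,W(\xi)\,e^{-\lambda t}\qquad(\xi\in\mathbb R^{2d},\ t\ge0).$$

### 1.2 Previous results

Theorem 1.1 of Bao and Wang [1] asserts uniqueness of $\pi$ and exponential convergence for the transport cost
$$\big((|x-x'|+|v-v'|)\wedge1\big)\big(W(x,v)+W(x',v')\big).$$
(All references to [1] are to its arXiv version of January 2021.) The associated distance is at most $\|\cdot\|_W$, so (Erg) is stronger. Besides (A0) and (A1), they assume:

**(A2)** For some $\nu^*\le\nu$,

- $r\inf_{|x|\le r}(\nu^*\wedge(\delta_x*\nu^*))(\mathbb R^d)\ge\sigma(r)$ for small $r>0$, with a suitable positive, nondecreasing, concave $\sigma$;
- $\int|W(x,v+u)-W(x,v)|\,\nu^*(du)\le c_*W(x,v)^\eta$ for some $c_*>0$ and $\eta\in(0,1)$.

The first condition forces $\nu$ to have a nonzero absolutely continuous part. Indeed, by Fubini's theorem a singular measure is singular with respect to almost all of its translates.

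Convergence in weighted total variation was later proved for particular noises. Bao, Fang and Wang [2] treat Langevin dynamics with potentials that are smooth away from their singularities, driven by independent rotationally symmetric stable processes. Batisse, Guillin, Nectoux and Wu [3] treat perturbed gradient forces of at most linear growth in $v$, driven by rotationally invariant $\alpha$-stable noise. Their force may be discontinuous when $\alpha>1$.

There are also general criteria for total variation mixing of jump equations. Kulik [4] allows irregular Lévy measures, with nondegeneracy and irreducibility as hypotheses. Nersesyan and Raquépas [5] treat compound Poisson noise, with approximate and solid controllability as hypotheses.

### 1.3 New results

Define the subspace and the vector
$$E=\Big\{\theta\in\mathbb R^d:\int_{|u|\le1}|\langle\theta,u\rangle|\,\nu(du)<\infty\Big\},\qquad \beta=-\int_{|u|\le1}\Pi u\,\nu(du),$$
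where $\Pi$ is the orthogonal projection onto $E$. Then
$$\Pi L_t=\beta t+\sum_{r\le t}\Pi\,\Delta L_r. \tag{3}$$
For symmetric noise, $\beta=0$. We use two further conditions.

**(Q)** For every $R$ there is $C_R$ such that $|U(x,v)|\le C_R(1+|v|^2)$ whenever $|x|\le R$.

**(D)** The deterministic equation $\dot\xi=F(\xi)+\iota\beta$ has a global forward flow $\varphi_t$. There is a closed ball $B_0$ such that every compact $K$ satisfies $\varphi_t(K)\subset B_0$ for all large $t$.

Condition (D) holds whenever the explicit Lyapunov criterion [1, Lemma 4.1] applies; see Lemma 11.

**Theorem 1.** *Assume (A0) and (A1). Then (Erg) holds in each of the following cases.*

*(a) The law of $L_1$ has support $\mathbb R^d$.*

*(b) $\nu$ has a nonzero absolutely continuous part, and (Q) holds.*

*(c) $\operatorname{supp}\nu$ spans $\mathbb R^d$, and (Q) and (D) hold.*

Case (a) has no growth condition. It includes cylindrical symmetric stable noise, and finite measures such as $\delta_1+\delta_{-\sqrt2}$ in dimension one. Case (c) includes $d$ independent Poisson processes.

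The exponent $2$ in (Q) is optimal in both (b) and (c).

**Theorem 2.** *Let $d\ge2$, $a=0$, $b=1$ and $\delta>0$. Suppose that $\int_{|u|>1}|u|^q\nu(du)<\infty$ for some $q\in(0,1]$. Suppose also that some nonzero $\theta\in E$ satisfies $\langle\theta,u\rangle\ge0$ on $\operatorname{supp}\nu$. Then there is a smooth $U$ with*
$$|U(x,v)|\le C(1+|x|+|v|)^{2+\delta}$$
*such that (A0), (A1) and (D) hold, but (1) has at least two invariant probability measures. For $\nu(du)=|u|^{-d-1/4}1_{\{0<u_1\le1\}}du$, condition (A2) holds as well.*

Thus [1, Theorem 1.1] needs an additional hypothesis. Its proof uses the finiteness of a constant $\lambda^*(R_0)$, defined in [1, §3.2] as a Lipschitz constant of $U$ over all pairs of points at bounded distance from each other. This constant is finite only if $U$ is globally Lipschitz. Theorem 1(b) contains that case, with weaker assumptions and a stronger conclusion.

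We also obtain two exact characterizations. In both, assume $\int_{|u|>1}|u|^q\nu(du)<\infty$ for some $q\in(0,1]$.

**Corollary 3 (Langevin dynamics).** *Let $a=0$, $b=1$ and $U(x,v)=-\gamma v-\nabla U_0(x)$ with $\gamma>0$. Call $U_0\ge0$ confining if $\nabla U_0$ is locally Lipschitz and, for some $c,C>0$,*
$$\langle x,\nabla U_0(x)\rangle\ge c\,(|x|^2+U_0(x))-C.$$
*If $\operatorname{supp}\nu$ spans $\mathbb R^d$, then (Erg) holds for every confining $U_0$, with $W\asymp(1+U_0(x)+|x|^2+|v|^2)^{q/2}$. Otherwise some confining $U_0$ gives two invariant probability measures.*

In comparison, [1, Theorem 1.3] requires $\nu(du)\ge c|u|^{-d-\theta_0}1_{\{0<u_1\le1\}}du$ for some $\theta_0>0$. All the double-well examples listed there are confining after adding a constant.

**Corollary 4 (general forces).** *Let $d\ge2$, and suppose that $\operatorname{supp}\nu$ generates a dense subgroup of $\mathbb R^d$. The following are equivalent:*

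1. *The law of $L_1$ has support $\mathbb R^d$.*
2. *Every system (1) satisfying (A0) and (A1) satisfies (Erg).*
3. *Every such system has only one invariant probability measure.*

Our rates are not explicit, and we do not treat the singular or discontinuous forces of [2, 3].

**Method and credit.** In cases (a) and (c), we freeze the jump sizes and vary only the jump times. We use confinement to show that the endpoint of the trajectory then covers a ball. Brouwer's theorem takes the place of a bracket or Jacobian condition.

Perturbation of jump times is used in [4]. Topologically stable covering is related to solid controllability [5, 6]. Lemma 7 is a version of the support results of Tortrat and Simon (see [7]), and Lemma 9 follows the saturation idea of Jurdjevic and Kupka. Condition (Q) is the Bernstein–Nagumo condition for second-order ODEs.

## 2. Preliminaries

We write $|A|$ for Lebesgue measure, $Q_m=[-1,1]^m$ and $\mathbf 1=(1,\dots,1)$. Let $S$ be the set of finite sums of elements of $\operatorname{supp}\nu$, including $0$.

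### 2.1 Reduction to an overlap estimate

For probability measures on $\mathbb R^{2d}$, put
$$\operatorname{ov}(\mu,\mu')=\inf_A\big(\mu(A)+\mu'(A^c)\big)=1-\tfrac12|\mu-\mu'|(\mathbb R^{2d}).$$
The overlap of $P_t(\xi,\cdot)$ and $P_t(\xi',\cdot)$ is nondecreasing in $t$. In each case of Theorem 1 we prove:

**(O)** For every compact $K$ there are $T,\alpha>0$ such that $\operatorname{ov}(P_T(\xi,\cdot),P_T(\xi',\cdot))\ge\alpha$ for all $\xi,\xi'\in K$.

**Lemma 5.** *Property (O) and inequality (2) imply (Erg).*

*Proof.* This is Harris' theorem; we recall the argument of [8]. Put $B=C_0/c_0$. Apply (O) to $K=\{W\le8B\}$, and increase $T$ so that $e^{-c_0T}\le1/2$. Let $\varepsilon=\alpha/(2B)$ and $w=W(\xi)+W(\xi')$. Then
$$\|P_T(\xi,\cdot)-P_T(\xi',\cdot)\|_{1+\varepsilon W}\le
\begin{cases}2+\frac34\varepsilon w,&w\ge8B,\\[2pt] 2-\alpha+\frac12\varepsilon w,&w<8B.\end{cases}$$
Both bounds are at most $\rho(2+\varepsilon w)$ for a fixed $\rho<1$.

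Integrate this against the product of the normalized positive and negative parts of $\mu-\mu'$. It follows that $P_T$ is a $\rho$-contraction for $\|\cdot\|_{1+\varepsilon W}$ on the complete space of probability measures integrating $W$. Let $\pi$ be its fixed point. Each $\pi P_t$ is also a fixed point, so $\pi$ is invariant. Iteration and (2) give the estimate in (Erg), which implies uniqueness. ∎

### 2.2 The controlled equation

For a bounded Borel path $g:[0,T]\to\mathbb R^d$, let $Y=Y^{\xi,g}=(Y_x,Y_v)$ solve
$$Y(t)=\xi+\int_0^tF\big(Y(r)+\iota g(r)\big)\,dr.$$
When the solution exists on $[0,T]$, put $\Phi_T(\xi,g)=Y(T)$. This depends on $g$ only up to null sets. We call $Y+\iota g$ the *state*. For $g=L$, the state is $Z$.

**Lemma 6.** *Given $T,R$, there are $\Lambda,\varepsilon_0>0$ with the following property. Suppose that $g$, $g'$ and $Y^{\xi,g}$ are bounded by $R$ on $[0,T]$, and that $\Delta:=|\xi-\xi'|+\|g-g'\|_{L^1}\le\varepsilon_0$. Then $Y^{\xi',g'}$ exists on $[0,T]$ and*
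$$\sup_{[0,T]}|Y^{\xi,g}-Y^{\xi',g'}|\le\Lambda\Delta<1.$$

*Proof.* Apply Gronwall's inequality up to the first time the two solutions are at distance $1$, using the Lipschitz constant of $F$ on the ball of radius $2R+1$. Then take $\varepsilon_0<1/\Lambda$. ∎

In particular, $Z_t$ depends continuously on its starting point, and $P_t$ is Feller.

### 2.3 Inserting jumps

Let $A_1,\dots,A_n$ be Borel sets bounded away from $0$. Let $\mathsf N$ count the jumps of $L$ on $[0,T]$ with size in $\bigcup_jA_j$. The multivariate Mecke formula [9, Theorem 4.4] gives, for every measurable path functional $f\ge0$,
$$\mathbb E\int_{[0,T]^n}\int_{\prod_jA_j}f\Big(L+\sum_ju_j1_{[t_j,T]}\Big)\,\nu^{\otimes n}(du)\,dt\ \le\ \mathbb E\big[\mathsf N^nf(L)\big]. \tag{4}$$
So a set of paths has positive probability if it is reached with positive measure by inserting jumps. Applying (4) to $f1_{\{\mathsf N\le n\}}$ gives
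$$\mathbb E\Big[1_{\{\mathsf N=0\}}\int_{[0,T]^n}\int_{\prod_jA_j}f\Big(L+\sum_ju_j1_{[t_j,T]}\Big)\,\nu^{\otimes n}(du)\,dt\Big]\le n^n\,\mathbb Ef(L). \tag{5}$$

A *background* is a continuous, piecewise linear path $h$ with $h(0)=0$ and slopes in $\beta+E^\perp$.

**Lemma 7.** *For every background $h$ and every $\varepsilon>0$, we have $\mathbb P(\sup_{t\le T}|L_t-h(t)|<\varepsilon)>0$.*

*Proof.* By independence of increments, we may assume $h(t)=kt$ with $k\in\beta+E^\perp$. Fix $\eta\in(0,1)$. Let $\mathcal K$ be the closed convex cone generated by $0$ and $\operatorname{supp}\nu\cap\{|u|<\eta\}$. Put $m_r=\int_{r<|u|\le1}u\,\nu(du)$. The convex sets $\mathcal K-m_r$, for $0<r<\eta$, increase as $r$ decreases.

We claim that $k$ lies in the closure of their union. Otherwise separation gives $\theta$ with
$$\langle\theta,y-m_r\rangle\ge\langle\theta,k\rangle+1\qquad(y\in\mathcal K,\ 0<r<\eta).$$
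Then $\langle\theta,\cdot\rangle\ge0$ on $\mathcal K$, and $\langle\theta,m_r\rangle$ is bounded above. Monotone convergence gives $\theta\in E$. Hence $-\langle\theta,m_r\rangle\to\langle\theta,\beta\rangle=\langle\theta,k\rangle$ as $r\downarrow0$. This contradicts the inequality at $y=0$.

By Carathéodory's theorem, there are therefore $r<\eta$, at most $d$ points $z_i\in\operatorname{supp}\nu$ with $|z_i|<\eta$, and numbers $\lambda_i>0$, such that
$$\Big|k+m_r-\sum_i\lambda_iz_i\Big|\le\eta.$$

Put $\delta_\eta=(2T\int_{|u|\le\eta}|u|^2\nu(du))^{1/2}$. By the maximal inequality for martingales and the independence of small and large jumps, with positive probability $L$ has no jump larger than $r$ and $\sup_{t\le T}|L_t+m_rt|\le\delta_\eta$.

For each $i$ and each integer $1\le j\le\lambda_iT$, insert a jump close to $z_i$ at a time in $((j-1)/\lambda_i,\,j/\lambda_i)$. Keep the total error in the jump sizes below $\eta$. The new path stays within $\delta_\eta+(d+1+T)\eta$ of $kt$. Take $\eta$ small and apply (4). ∎

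## 3. Minorization from jump times

Let $\mathcal P$ be a compact metric space. A *family* is a uniformly bounded collection $(g_p)_{p\in\mathcal P}$ of Borel paths on $[0,T]$ such that $p\mapsto g_p$ is continuous in $L^1$. Paths in a family are identified if they agree almost everywhere. A *plan* is a family of the form
$$g_p(t)=h(t)+\sum_{j=1}^nz_j1_{\{\tau_j(p)\le t\}},$$
where $h$ is a background, $z_j\in\operatorname{supp}\nu$, and each $\tau_j:\mathcal P\to[0,T]$ is continuous. The $z_j$ need not be distinct.

We will use the following observation. If $A_p(t)\ge0$ is jointly continuous and strictly increasing in $t$, then for some $n$ and all $t<T$,
$$\lfloor A_p(t)\rfloor=\sum_{j=1}^n1_{\{\tau_j(p)\le t\}},\qquad \tau_j(p)=T\wedge\inf\{t:A_p(t)\ge j\}, \tag{6}$$
and each $\tau_j$ is continuous. Thus unused jumps are placed at time $T$. They do not affect $\Phi_T$, and they keep the total of all jumps independent of $p$.

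Let $K\subset\mathbb R^{2d}$ be compact. A family indexed by $\mathcal P=K\times Q_{2d}$ *covers from $K$* if all the solutions $Y^{\xi,g_{\xi,s}}$ exist on $[0,T]$ and some invertible affine map $M$ satisfies
$$\max_{(\xi,s)\in\mathcal P}\big|M\Phi_T(\xi,g_{\xi,s})-s\big|_\infty<1. \tag{7}$$
These solutions are uniformly bounded, by Lemma 6 and compactness.

**Proposition 8.** *Suppose a plan covers from $K$. Then there are $c>0$ and a nonempty open set $O$ such that $P_T(\xi,A)\ge c\,|A\cap O|$ for all $\xi\in K$ and all Borel $A$. In particular, (O) holds for $K$.*

*Proof.* Write the maximum in (7) as $1-2\gamma$. Let $\delta>0$ be small, with $3\delta<\min_j|z_j|$. Choose Lipschitz functions $\tau_j':\mathcal P\to[0,T-\delta]$ with $|\tau_j'-\tau_j|\le2\delta$. Let $A_j$ be the open ball of radius $\delta$ about $z_j$.

Fix $\xi\in K$, a càdlàg path $\omega$ with $\sup|\omega-h|<\delta$, sizes $u_j\in A_j$ and shifts $r\in[0,\delta]^n$. For $s\in Q_{2d}$, set
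$$\tilde g_s(t)=\omega(t)+\sum_ju_j1_{\{\tau_j'(\xi,s)+r_j\le t\}}.$$
Put $\tilde M(\zeta)=M\big(\zeta-\iota(h(T)+\sum_jz_j)\big)$ and
$$\Theta(s)=\tilde M\big(\Phi_T(\xi,\tilde g_s)+\iota\tilde g_s(T)\big).$$

We have $\|\tilde g_s-g_{\xi,s}\|_{L^1}=O(\delta)$. The value $\tilde g_s(T)$ does not depend on $s$ and equals $h(T)+\sum_jz_j+O(\delta)$. By Lemma 6, we can therefore fix $\delta$ so that
$$|\Theta(s)-s|_\infty\le1-\gamma$$
for all choices above. The map $s\mapsto\tilde g_s$ is Lipschitz into $L^1$. So Lemma 6 also shows that $\Theta$ is Lipschitz, with a constant $\Lambda$ independent of $\xi,\omega,u,r$.

For $y\in\gamma Q_{2d}$, the map $s\mapsto y+s-\Theta(s)$ sends $Q_{2d}$ into itself. Brouwer's theorem gives $\Theta(Q_{2d})\supset\gamma Q_{2d}$. A $\Lambda$-Lipschitz map expands volume by at most $\Lambda^{2d}$, so
$$\int_{Q_{2d}}1_A(\Theta(s))\,ds\ge\Lambda^{-2d}|A|\qquad\text{for Borel }A\subset\gamma Q_{2d}. \tag{8}$$

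The event $\Omega_0=\{\sup|L-h|<\delta\}$ has positive probability by Lemma 7. On it, $L$ has no jump in any $A_j$. For fixed $s$, apply (5), keeping only the times $t_j=\tau_j'(\xi,s)+r_j$. With $\omega=L$ in the definition of $\Theta$, this gives
$$n^nP_T(\xi,\tilde M^{-1}A)\ge\mathbb E\Big[1_{\Omega_0}\int_{[0,\delta]^n}\int_{\prod_jA_j}1_A(\Theta(s))\,\nu^{\otimes n}(du)\,dr\Big].$$
Average over $s$ and use (8):
$$n^nP_T(\xi,\tilde M^{-1}A)\ge(2\Lambda)^{-2d}\,\mathbb P(\Omega_0)\,\delta^n\prod_j\nu(A_j)\cdot|A|.$$
Take $O$ to be the interior of $\tilde M^{-1}(\gamma Q_{2d})$. ∎

## 4. Proof of Theorem 1(a)

Say that families $g^k$ *converge* to $g$ if they are uniformly bounded and $\sup_p\|g_p^k-g_p\|_{L^1}\to0$.

**Lemma 9.** *Suppose that $L_1$ has full support. If some family covers from $K$, then some plan covers from $K$.*

*Proof.* Fix $\mathcal P$ and $T$. Let $\mathcal C_0$ consist of the families $g_p(t)-\beta t$, where $g$ is a plan. Let $\mathcal C$ be the smallest class of families that contains $\mathcal C_0$ and is closed under convergence.

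By Lemma 6, the families $f$ for which $f_p(t)+\beta t$ does not cover from $K$ form a closed class. If no plan covers, this class contains $\mathcal C$. It therefore suffices to show that $\mathcal C$ contains every family.

*Step 1: $\mathcal C$ is closed under addition.* This is true of $\mathcal C_0$. For $g\in\mathcal C_0$, the class $\{f:f+g\in\mathcal C\}$ is closed and contains $\mathcal C_0$, so it contains $\mathcal C$. Now repeat the argument with $g\in\mathcal C$.

*Step 2: $\mathcal C$ contains all affine paths that do not depend on $p$.* By (3) and full support, $\Pi S$ is dense in $E$. Hence $S+E^\perp$ is dense in $\mathbb R^d$.

Fix a constant $\tau$. For $y\in S$, the path $y1_{[\tau,T]}$ belongs to $\mathcal C_0$. For $y\in E^\perp$, it is the limit of the paths $y\min(1,k(t-\tau)^+)\in\mathcal C_0$. So it belongs to $\mathcal C$ for every $y\in\mathbb R^d$. Affine paths are limits of sums of such paths.

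*Step 3: discretization.* Call $y$ *movable* if $y1_{\{\tau(p)\le t\}}\in\mathcal C$ for every continuous $\tau:\mathcal P\to[0,T]$. The movable vectors form a closed additive semigroup containing $S$.

Let $H$ be a subspace which, for every $\eta>0$, lies in the span of the movable vectors of norm at most $\eta$. We claim that $\mathcal C$ contains every $H$-valued family $g$.

By mollifying in time, we may assume that $g_p(t)$ is jointly continuous and uniformly Lipschitz in $t$. Write $g_p(t)=\sum_ic_{i,p}(t)y_i$ with linearly independent movable $y_i$ of norm at most $\eta$. For large $\lambda$, the functions $A_{i,p}(t)=c_{i,p}(t)+\lambda(1+t)$ are positive and strictly increasing in $t$. By (6) and Steps 1 and 2, the family
$$\sum_i\big(\lfloor A_{i,p}(t)\rfloor-\lambda(1+t)\big)y_i$$
belongs to $\mathcal C$. It is uniformly within $d\eta$ of $g$, which proves the claim.

*Step 4.* Any vector orthogonal to $\operatorname{supp}\nu\cap\{|u|\le\eta\}$ belongs to $E$. So Step 3 applies to $H=E^\perp$, and every vector in $E^\perp$ is movable. Since $S+E^\perp$ is dense, every vector is movable. Step 3 now applies to $H=\mathbb R^d$. ∎

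It remains to construct a covering family, with no constraint from the noise. Given a Lipschitz path $\mathsf x:[0,T]\to\mathbb R^d$, put
$$\mathsf v=\frac{\dot{\mathsf x}-a\mathsf x}{b},\qquad I(\mathsf x)=\int_0^T\big(U(\mathsf x,\mathsf v)-U(0,0)\big)\,dt.$$
The functional $I$ is additive under concatenation. If $\xi=(\mathsf x(0),v)$, the control $g(t)=\mathsf v(t)-v-\int_0^tU(\mathsf x,\mathsf v)\,dr$ produces the state $(\mathsf x,\mathsf v)$. Hence
$$\Phi_T(\xi,g)=\big(\mathsf x(T),\ v+TU(0,0)+I(\mathsf x)\big). \tag{9}$$

A *loop* is a Lipschitz path from $0$ to $0$, of any duration.

**Claim.** *The values of $I$ on loops span $\mathbb R^d$.*

Suppose they are all orthogonal to some $\theta\ne0$. Start $Z$ at $(0,0)$. Close the path $X|_{[0,t]}$ by a straight segment of duration one. The contribution of this segment to $I$ is $j(X_t)$ for a continuous function $j$. Thus
$$\big\langle\theta,\ V_t-L_t-tU(0,0)+j(X_t)\big\rangle=0.$$
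By (2), the laws of $Z_t$, $t\ge0$, are tight. So the laws of $\langle\theta,L_t+tU(0,0)\rangle$ are tight, and their characteristic functions are equicontinuous at $0$. But their moduli are $|\mathbb Ee^{i\lambda\langle\theta,L_1\rangle}|^t$. These tend to $0$ for every $\lambda\ne0$, because $\langle\theta,L_1\rangle$ has full support. This contradiction proves the claim.

Choose loops $\ell_1,\dots,\ell_d$ such that the matrix $\Gamma$ with columns $I(\ell_i)$ is invertible. Fix an integer $N\ge1$. For $\xi=(x,v)\in K$ and $(s,s')\in Q_d\times Q_d$, concatenate:

1. the segment from $x$ to $0$, of duration one;
2. the loops $\lambda_{ij}\ell_i$ for $1\le i\le d$ and $1\le j\le2N$, where $\lambda_{ij}=\min\{1,(N(1+s_i')-j+1)^+\}$;
3. the segment from $0$ to $s$, of duration one.

The total duration $T$ does not depend on $(\xi,s,s')$, and the corresponding controls form a family. For each $i$, at most one $\lambda_{ij}$ lies strictly between $0$ and $1$. So (9) gives
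$$\Phi_T=\big(s,\ TU(0,0)+N\Gamma(\mathbf 1+s')+O(1)\big),$$
with an error bounded independently of $N,\xi,s,s'$. For large $N$, (7) holds with
$$M(x,y)=\big(x,\ N^{-1}\Gamma^{-1}(y-TU(0,0))-\mathbf 1\big).$$
Lemma 9, Proposition 8 and Lemma 5 now prove (a). ∎

## 5. Proof of Theorem 1(c)

Choose a basis $z_1,\dots,z_d$ of $\mathbb R^d$ in $\operatorname{supp}\nu$. Let $\Gamma$ now denote the matrix with these columns, and put $y(s)=\Gamma(s+2\cdot\mathbf 1)$ for $s\in Q_d$. The coefficients of $y(s)$ in this basis are positive. The next lemma steers the position by pushing only in such directions.

**Lemma 10.** *Assume (Q). Given a compact $K'$ and $c_1>0$, there are $T_1\in(0,1)$, a continuous strictly increasing $m:[0,T_1]\to(0,\infty)$, and an invertible affine map $M_1$ of $\mathbb R^d$ with the following property.*

*If $\xi\in K'$, $s\in Q_d$, and $g$ is a Borel path with $|g(t)-m(t)y(s)|\le c_1$ on $[0,T_1]$, then $Y=Y^{\xi,g}$ exists on $[0,T_1]$ and*
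$$|M_1Y_x(T_1)-s|_\infty\le\tfrac12,\qquad |Y_v(T_1)|\le m(T_1).$$

*Proof.* Put
$$R_0=\max_{K'}|\xi|,\qquad \rho=1+\max_s|y(s)|,\qquad \ell=\frac{2\|\Gamma^{-1}\|(R_0+1)}b,\qquad R=R_0+b\rho\ell+2.$$
For $k>2(1+c_1+R_0)$, let $m(t)=k/(1-k^2t)$. Then $m\ge k$ and $m'=km^2$. Since $\int_0^tm\to\infty$ as $t\uparrow k^{-2}$, there is $T_1<k^{-2}$ with $\int_0^{T_1}m=\ell$.

Consider the maximal initial subinterval of $[0,T_1]$ on which $|Y_x|\le R$ and $|Y_v|\le m/2$. There $|Y_v+g|\le\rho m$, so (Q) gives
$$|Y_v(t)|\le R_0+C_R(1+\rho^2)\int_0^tm^2\le\frac{C\,m(t)}k.$$
Here and below, $C$ is independent of $k$. It follows that $|Y_v+g-m\,y(s)|\le Cm/k$. Writing $\xi=(x,v)$, we obtain
$$\Big|Y_x(t)-x-b\,y(s)\int_0^tm\Big|\le\frac{aR}{k^2}+\frac{bC\ell}{k}.$$

Choose $k$ so large that the right side is at most $1$ and $C/k<1/2$. Both defining inequalities are then strict, so the interval is all of $[0,T_1]$. Finally, $|Y_x(T_1)-b\ell\,y(s)|\le R_0+1$. Take $M_1x=(b\ell)^{-1}\Gamma^{-1}x-2\cdot\mathbf 1$. ∎

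Fix a compact $K$. A *kick of type $i$* adds $\iota z_i$ to the state.

**Sparse kicks keep the state bounded.** By (D), forward orbits of compact sets are bounded. So there is a compact $K^*$ containing every trajectory that starts in $K\cup B_0$, follows $\varphi$, and receives at most $2d$ kicks at arbitrary times. Choose $t_*$ such that $\varphi_t(K^*)\subset B_0$ for $t\ge t_*$, and put $w=(d+1)t_*+1$.

Suppose a trajectory starts in $K$ and kicks of the same type are at least $w$ apart. We claim that it stays in $K^*$. Each window $[jw,(j+1)w)$ contains at most $d$ kicks, and hence a kick-free interval longer than $t_*$. So the state stays in $K^*$ during the first window and visits $B_0$ there. After a visit to $B_0$ in one window, it receives at most $2d$ kicks before the end of the next. It therefore stays in $K^*$ until then, and visits $B_0$ in that next window. The claim follows by induction.

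**The plan.** Apply Lemma 10 with $K'=K^*$ and $c_1=|\beta|+2\sum_i|z_i|$. For an integer $N\ge1$, put $T_0=2Nw$ and $T=T_0+T_1$. For $(s,s')\in Q_d\times Q_d$, define on $[0,T]$
$$g^0(t)=\beta t+\sum_i\big\lfloor(t/w-N+Ns_i')^+\big\rfloor z_i,$$
$$g(t)=g^0(t)+1_{\{t\ge T_0\}}\sum_i\big\lfloor(s_i+2)\,m(t-T_0)\big\rfloor z_i.$$
This is a plan. The jump times of $g^0$ are $T\wedge\big(w(j+N-Ns_i')\big)$ for $1\le j\le2N$. The remaining jump times are given by (6) on $[T_0,T]$.

By the claim, the state $\zeta=Y(T_0)+\iota g^0(T_0)$ lies in $K^*$. The path $Y(T_0+\cdot)+\iota g^0(T_0)$ solves the controlled equation from $\zeta$ with control $g(T_0+\cdot)-g^0(T_0)$. Since $T_1<1\le w$, this control is within $c_1$ of $m\,y(s)$. Lemma 10 gives
$$|M_1Y_x(T)-s|_\infty\le\tfrac12,\qquad |Y_v(T)+g^0(T_0)|\le m(T_1).$$
Therefore
$$Y_v(T)=-\beta T_0-N\Gamma(\mathbf 1+s')+O(1),$$
with an error bounded independently of $N,\xi,s,s'$. For large $N$, (7) holds with
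$$M(x,y)=\big(M_1x,\ -N^{-1}\Gamma^{-1}(y+\beta T_0)-\mathbf 1\big).$$
Proposition 8 and Lemma 5 prove (c). ∎

## 6. Proof of Theorem 1(b)

There are $c>0$ and a compact $G\subset\operatorname{supp}\nu$, with $0\notin G$ and $|G|>0$, such that $\nu(du)\ge c1_G(u)\,du$. In particular, $\operatorname{supp}\nu$ spans $\mathbb R^d$.

**Step 1: nearby points overlap.** We show that every $\zeta\in\mathbb R^{2d}$ has an open neighbourhood $O$ and constants $t_0,\alpha_0>0$ such that
$$\operatorname{ov}(P_{t_0}(\xi,\cdot),P_{t_0}(\xi',\cdot))\ge\alpha_0\qquad(\xi,\xi'\in O). \tag{10}$$

Let $t_0=3\delta$, with $\delta$ small. Fix $t_1\in[0,\delta]$, $t_2\in[2\delta,3\delta]$, and a càdlàg path $\omega$ with
$$\sup_{t\le t_0}|\omega(t)-\beta t|<\tfrac13\operatorname{dist}(0,G). \tag{11}$$
For $u=(u_1,u_2)\in\mathbb R^{2d}$, use the control $\omega+u_11_{[t_1,t_0]}+u_21_{[t_2,t_0]}$.

If $|\xi-\zeta|\le1$ and $u\in G^2$, the state stays in a fixed ball for all small $\delta$. Modify $U$ outside this ball so that it is globally Lipschitz. Let $\Psi_\xi(u)$ be the final state with its position divided by $\delta$. By Gronwall's inequality, $Y$ is $O(\delta)$-Lipschitz in $u$. Substituting this bound in the position equation gives
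$$\Psi_\xi(u)=\Big(b\,\frac{(t_0-t_1)u_1+(t_0-t_2)u_2}{\delta},\ u_1+u_2\Big)+R_\xi(u),\qquad \operatorname{Lip}(R_\xi)\le C\delta.$$
The linear part and its inverse are uniformly bounded, because $(t_2-t_1)/\delta\in[1,3]$. Fix $\delta$ small. By the contraction principle, $\Psi_\xi$ is then a bi-Lipschitz bijection of $\mathbb R^{2d}$, with a constant $\Lambda$ independent of $\xi,\omega,t_1,t_2$. Also $|\Psi_\xi-\Psi_{\xi'}|\le C_\delta|\xi-\xi'|$.

The map $\psi=\Psi_{\xi'}^{-1}\circ\Psi_\xi$ moves points by at most $\Lambda C_\delta|\xi-\xi'|$, and $|\psi(G^2)|\ge\Lambda^{-4d}|G|^2$. Since $G^2$ is compact, the measure of its $r$-neighbourhood tends to $|G^2|$ as $r\downarrow0$. Hence, for $\xi,\xi'$ in a small neighbourhood $O$ of $\zeta$,
$$|\psi(G^2)\cap G^2|\ge\tfrac12\Lambda^{-4d}|G|^2.$$
So $\Psi_\xi(G^2)\cap\Psi_{\xi'}(G^2)$ has measure at least $\frac12\Lambda^{-6d}|G|^2$. For every Borel $A$, it follows that
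$$|G^2\cap\Psi_\xi^{-1}(A)|+|G^2\cap\Psi_{\xi'}^{-1}(A^c)|\ge\tfrac12\Lambda^{-8d}|G|^2.$$
By Lemma 7, $L$ satisfies (11) with positive probability, and then has no jump in $G$. Integrating over $t_1,t_2$ and this event, and applying (5), proves (10).

**Step 2: any two points can be steered to the same state.** Given $\xi,\xi'$, apply Lemma 10 with $K'=\{\xi,\xi'\}$ and $c_1=|\beta|+\sum_i|z_i|$ to the plan
$$g_s(t)=\beta t+\sum_i\lfloor(s_i+2)m(t)\rfloor z_i.$$
For either starting point, $s\mapsto s-M_1Y_x(T_1)$ is a continuous self-map of $Q_d$. By Brouwer's theorem, both positions can be steered to $M_1^{-1}(0)$ at time $T_1$.

By Steinhaus' theorem, $G+G$ contains a ball. So $S$ contains arbitrarily large balls, and $S-S=\mathbb R^d$. Adding finitely many jumps from $\operatorname{supp}\nu$ at time $T_1$ therefore makes the velocities equal too. Call the common state $\zeta$, and take $O,t_0,\alpha_0$ from Step 1.

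Each of the two controls is $\beta t$ plus finitely many jumps in $\operatorname{supp}\nu$. By Lemma 6, the final state stays in $O$ under small changes of the starting point, the background, the jump sizes and the jump times. Lemma 7 and (5) thus give $c'>0$ such that $P_{T_1}(\cdot,O)\ge c'$ on neighbourhoods of $\xi$ and of $\xi'$.

By (10) and the Markov property, the overlap at time $T_1+t_0$ is at least $(c')^2\alpha_0$ on a neighbourhood of $(\xi,\xi')$. Cover $K\times K$ by finitely many such neighbourhoods. Since overlap is nondecreasing in time, (O) follows. Lemma 5 completes the proof of Theorem 1. ∎

## 7. Sharpness and the corollaries

**Lemma 11.** *Let $H\ge1$ be a $C^{1,2}$ function tending to infinity at infinity. Suppose that, for some $c,C>0$,*
$$\langle F,\nabla H\rangle\le-cH+C,\qquad|\nabla_vH|\le C\sqrt H,\qquad|\nabla_v^2H|\le C.$$
*Then (D) holds. If also $\int_{|u|>1}|u|^q\nu(du)<\infty$ with $q\in(0,1]$, then (A1) holds with $W=H^{q/2}$.*

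*Proof.* We have $\langle F+\iota\beta,\nabla H\rangle\le-cH/2+C'$, which gives (D).

The function $\sqrt H$ is uniformly Lipschitz in $v$, so $|W(x,v+u)-W(x,v)|\le C'|u|^q$. Also, $\nabla_v^2W$ is bounded. Hence the jump part of $\mathscr LW$ is bounded. The drift part is at most $-cqW/2+C'$. ∎

We also use the following fact. Under (A0) and (A1), every nonempty closed set that the process cannot leave carries an invariant probability measure. This follows from the Krylov–Bogoliubov theorem, by (2) and the Feller property.

### Proof of Theorem 2

After a rotation, we may assume $\theta=e_1$. By (3), the first coordinate of $L_t-\beta t$ is a nondecreasing pure jump process.

Choose a smooth odd function $\chi$ with $|\chi|\le1$ and $\chi=1$ on $[1/2,\infty)$. Put
$$\kappa(r)=\varepsilon\int_0^r(1+l^2)^{-(1+\delta)/2}\,dl,$$
with $\varepsilon>0$ so small that $|\kappa(r)|\le1/4$ and $|r\kappa'(r)|\le1$ for all $r$. Define
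$$f(x)=-x+3\chi(x_2)e_2,\qquad p=v-f(x),$$
$$U(x,v)=Df(x)v-\beta-p+\frac{\chi(x_2)}{\kappa'(p_1)}\,(p_1e_2-p_2e_1).$$
This force is smooth and has the stated growth. In the variables $(x,p)$, system (1) becomes
$$dx=(f(x)+p)\,dt,\qquad dp=\Big[-p+\frac{\chi(x_2)}{\kappa'(p_1)}(p_1e_2-p_2e_1)\Big]dt+d(L_t-\beta t).$$

*The Lyapunov function.* Let $H=1+|x|^2+|p|^2$. The rotation term is orthogonal to $p$, so
$$\langle F+\iota\beta,\nabla H\rangle=2\langle x,f(x)+p\rangle-2|p|^2\le-|x|^2+6|x|-|p|^2\le-\tfrac12H+19.$$
Since $\nabla_vH=2p$, the hypotheses of Lemma 11 hold. This gives (A1) and (D).

*Two invariant sets.* Put $\phi_\pm=\pm x_2+\kappa(p_1)$. The closed sets $\{\phi_+\ge1\}$ and $\{\phi_-\ge1\}$ are nonempty. They are disjoint because $\phi_++\phi_-\le1/2$.

Along the process, $\phi_\pm$ is the sum of a nondecreasing jump part and an absolutely continuous part with derivative
$$\pm f_2(x)-p_1\kappa'(p_1)+(\pm1-\chi(x_2))\,p_2.$$
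When $\phi_\pm\in[3/4,1]$, we have $\pm x_2\in[1/2,5/4]$ and $\chi(x_2)=\pm1$. The derivative is then at least $3-5/4-1>0$. Since $\phi_\pm$ has no downward jumps, it cannot pass from $[1,\infty)$ to a value below $1$. So the process cannot leave either set, and each carries an invariant probability measure.

*Condition (A2).* Let $\nu^*=\nu=|u|^{-d-1/4}1_{\{0<u_1\le1\}}du$. Then $\int|u|\,\nu(du)<\infty$, so we may take $q=1$. The function $W=\sqrt H$ is $1$-Lipschitz in $v$, which gives the second part of (A2).

If $|x|\le r\le1/6$, the densities of $\nu$ and $\delta_x*\nu$ are both at least $(5r)^{-d-1/4}$ on the ball of radius $r$ about $3re_1$. This gives the first part with $\sigma(r)=cr^{3/4}$, the choice made in [1, Lemma 4.2]. ∎

### Proof of Corollary 3

Take
$$H=1+U_0(x)+\tfrac14|v|^2+\tfrac14|v+\gamma x|^2.$$
A direct calculation gives
$$\langle F,\nabla H\rangle=-\tfrac\gamma2\big(|v|^2+\langle x,\nabla U_0(x)\rangle\big)\le-c'H+C'.$$
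Lemma 11 gives (A1) and (D), and (Q) is clear. If $\operatorname{supp}\nu$ spans $\mathbb R^d$, Theorem 1(c) applies.

Otherwise, after a rotation, the first coordinate of $L$ vanishes. For the confining potential $U_0(x)=(x_1^2-1)^2+\sum_{i\ge2}x_i^2$, the process cannot leave either of the sets $\{x_1=\pm1,\ v_1=0\}$. ∎

### Proof of Corollary 4

Theorem 1(a) gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate.

Assume 3. By Theorem 2, no nonzero $\theta\in E$ is nonnegative on $\operatorname{supp}\nu$. So the convex cone generated by $\Pi(\operatorname{supp}\nu)$ is all of $E$.

Given $y\in\Pi S$, write $-y=\sum_i\lambda_iy_i$ with $\lambda_i\ge0$ and $y_i\in\Pi S$. By Dirichlet's approximation theorem, there are integers $n\ge1$ and $n_i\ge0$ with all $|n\lambda_i-n_i|$ arbitrarily small. The element $(n-1)y+\sum_in_iy_i$ of $\Pi S$ is then arbitrarily close to $-y$. Thus the closure of $\Pi S$ is a group. Since $\operatorname{supp}\nu$ generates a dense subgroup of $\mathbb R^d$, this group is $E$.

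Hence $\beta+E^\perp+S$ is dense in $\mathbb R^d$. By Lemma 7 and (4), it is contained in the support of the law of $L_1$. This proves 1. ∎
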